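\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmAlfa}{Theorem}
\renewcommand{\thethmAlfa}{\Alph{thmAlfa}}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\def\N{{\mathbb N}}
\def\M{{\mathbb M}}
\def\R{{\mathbb R}}
\def\cC{{\mathcal C}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\vp{\varepsilon}
\newcommand{\mb}{\bar m}
\newcommand{\nb}{\bar n}
\newcommand{\dH}{d^{(k)}_{\mathbb H}}
\newcommand{\HC}{\mathrm{HC}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title[Coarse rigidity of reflexive asymptotic-$c_0$ spaces]{A short proof of the coarse rigidity of reflexive asymptotic-$c_0$ spaces}
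\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baudier, Lancien, Motakis and Schlumprecht characterized the reflexive asymptotic-$c_0$ Banach spaces by a concentration inequality on the Hamming graphs, and deduced that this class is coarsely rigid. Their argument rests on a theorem of Freeman, Odell, Sar\i\ and Zheng about asymptotic models. We prove both results directly from the definitions, for arbitrary Banach spaces, using only ultrafilters and the theorems of Hahn--Banach, Banach--Alaoglu and Goldstine. The proof also shows that a space satisfying the inequality with constant $C$ is $8C^2$-asymptotic-$c_0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:1}

A coarse embedding retains little of the linear structure of a Banach space. For instance, $\ell_1$ coarsely embeds into $\ell_2$, so even reflexivity need not pass from the target to the domain. A class of Banach spaces is \emph{coarsely rigid} if it contains every Banach space that coarsely embeds into one of its members. The purpose of this note is to give an elementary proof of the following result of Baudier, Lancien, Motakis and Schlumprecht. The definitions are in Sections \ref{S:2} and \ref{S:3}.

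\begin{thmAlfa}[\cite{BLMS}]\label{thmA}
Every Banach space that coarsely embeds into a reflexive asymptotic-$c_0$ Banach space is itself reflexive and asymptotic-$c_0$.
\end{thmAlfa}

They obtained it from a metric description of the class.

\begin{thmAlfa}[\cite{BLMS}]\label{thmB}
For a Banach space $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is reflexive and asymptotic-$c_0$.
\item[(ii)] There is $C\ge1$ such that, for each $k\in\N$, each Lipschitz map $f\colon([\N]^k,\dH)\to X$ satisfies
\[
\diam f([\M]^k)\le C\Lip(f)
\]
for some infinite $\M\subset\N$.
\end{enumerate}
\end{thmAlfa}

Inequalities of this kind go back to Kalton and Randrianarivony \cite{KR}, and (ii) was first proved for Tsirelson's original space by Baudier, Lancien and Schlumprecht \cite{BLS}. The difficult implication is (ii)$\Rightarrow$(i). In \cite{BLMS}, reflexivity comes from a criterion of James. The problem is then reduced to separable spaces, and (ii) is shown to force the asymptotic models of weakly null arrays to be $c_0$. The decisive step is a theorem of Freeman, Odell, Sar\i\ and Zheng \cite[Theorem 4.6]{FOSZ}: a separable space with this last property that does not contain $\ell_1$ is asymptotic-$c_0$. Its proof shows that the dual is separable, embeds the space into one with a shrinking basis, and there converts a weakly null tree into an array. The treatment in the recent monograph \cite[Chapter 10]{BL} also relies on that theorem.

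Our proof uses none of these results. A space is asymptotic-$c_0$ when a player who picks vectors in the unit balls of finite-codimensional subspaces, chosen by an opponent, cannot make their sum large. The player's best move depends on the earlier moves, and this dependence is the obstacle to turning a strategy into a Lipschitz map on a Hamming graph. However, the value of the game is a \emph{convex} function of the current position, and weakly null perturbations do not decrease a convex function in the limit. Hence a sum of good moves for finitely many positions is good for all of them at once, and by (ii) this sum has norm at most about $2C$ (Lemma \ref{L:4.2}). We obtain a single bounded sequence of moves that work regardless of the past. A second application of (ii) bounds the value of the game by $4C^2$.

Several ingredients have predecessors. The closest is \cite{FOSZ}, to which we owe the idea of adding up many vectors of a tree while a $c_0$-estimate keeps the sum bounded. Sums of weakly null sequences are used to dominate their summands in \cite{AOST}. The game comes from \cite{MMT}, and Proposition \ref{P:3.3} is a form of the known game description of asymptotic-$c_0$ spaces, which we prove for completeness. Functions similar to our $N_k$ serve for renorming in \cite{CFL}. The implication (i)$\Rightarrow$(ii) is the argument by iterated weak limits of \cite{KR,BLS,BLMS}, written with ultrafilters as in \cite{Kalton}, and Theorem \ref{thmA} is deduced from Theorem \ref{thmB} as in \cite{BLMS}. Our contribution is the proof of (ii)$\Rightarrow$(i).

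\section{Preliminaries}\label{S:2}

As in \cite{BLMS}, Banach spaces are real. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$, and $\cof(X)$ for the set of its closed subspaces of finite codimension. For $\M\subset\N$, $[\M]^k$ is the set of $k$-element subsets $\mb=\{m_1<\dots<m_k\}$ of $\M$.

\subsection{Iterated limits}\label{SS:2.1}
Let $\cU$ be an ultrafilter on a set $I$, and write $\lim_\alpha$ for the limit along $\cU$. For a bounded function $h\colon I^k\to\R$ put
\[
\Lim h=\lim_{\alpha_1}\lim_{\alpha_2}\cdots\lim_{\alpha_k}h(\alpha_1,\dots,\alpha_k).
\]
This is the limit of $h$ along the ultrafilter $\cU^k=\{G\subset I^k:\Lim \mathbf 1_G=1\}$. In particular, finitely many such functions are simultaneously as close as we wish to their iterated limits at some point of $I^k$. The next lemma is the usual ultrafilter proof of Ramsey's theorem.

\begin{lem}\label{L:2.1}
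If $\Lim h$ lies in an open set $V\subset\R$, then there is a sequence $(\gamma_n)$ in $I$ such that $h(\gamma_{m_1},\dots,\gamma_{m_k})\in V$ for all $\mb\in[\N]^k$. If $I=\N$ and $\cU$ is non-principal, then $(\gamma_n)$ can be taken strictly increasing.
\end{lem}

\begin{proof}
For $0\le j\le k$, call $(\alpha_1,\dots,\alpha_j)$ \emph{good} if $\lim_{\alpha_{j+1}}\cdots\lim_{\alpha_k}h(\alpha_1,\dots,\alpha_k)\in V$. The empty tuple is good, and a good tuple of length less than $k$ stays good when $\cU$-almost any $\alpha$ is appended. Choose $\gamma_n$ recursively so that all subsequences of $(\gamma_1,\dots,\gamma_n)$ of length at most $k$ are good. This only requires $\gamma_n$ to lie in finitely many members of $\cU$. In the case of the last assertion we may also require $\gamma_n>\gamma_{n-1}$.
\end{proof}

\subsection{Hamming graphs}\label{SS:2.2}
We equip $[\N]^k$ with the metric $\dH(\mb,\nb)=|\{i:m_i\ne n_i\}|$. It is a graph metric. Indeed, if $i$ is the first index where $\mb$ and $\nb$ differ, and say $n_i<m_i$, then replacing $m_i$ by $n_i$ gives a neighbor of $\mb$ in $[\N]^k$ that is closer to $\nb$. We say that $X$ \emph{has $\HC(C)$} if condition (ii) of Theorem \ref{thmB} holds with the constant $C$.

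\subsection{Embeddings}\label{SS:2.3}
A map $g\colon X\to Z$ between Banach spaces is a \emph{coarse embedding} if there are non-decreasing $\rho,\omega\colon[0,\infty)\to[0,\infty)$, with $\rho(t)\to\infty$ as $t\to\infty$, such that
\[
\rho(\|x-y\|)\le\|g(x)-g(y)\|\le\omega(\|x-y\|)\qquad(x,y\in X).
\]

\section{Asymptotic structure and convex functions}\label{S:3}

Two linearly independent sequences $(x_i)_{i=1}^k$ and $(y_i)_{i=1}^k$ are \emph{$c$-equivalent}, written $(x_i)\sim_c(y_i)$, if the linear map $T\colon x_i\mapsto y_i$ between their spans satisfies $\|T\|\,\|T^{-1}\|\le c$. For normalized sequences both factors are at least $1$, hence both are at most $c$.

\begin{defin}[\cite{MMT}]\label{D:3.1}
Let $E=(\R^k,\|\cdot\|_E)$ be a normed space whose unit vector basis $(e_i)$ is normalized and monotone. We write $E\in\{X\}_k$ if for every $\vp>0$
\begin{equation}\label{E:def}
\forall X_1\in\cof(X)\ \exists x_1\in S_{X_1}\ \cdots\ \forall X_k\in\cof(X)\ \exists x_k\in S_{X_k}:\quad (x_i)\sim_{1+\vp}(e_i).
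\end{equation}
The space $X$ is \emph{$c$-asymptotic-$c_0$} if, for all $k$, the basis of each $E\in\{X\}_k$ is $c$-equivalent to the unit vector basis of $\ell_\infty^k$. It is \emph{asymptotic-$c_0$} if this holds for some $c$.
\end{defin}

Let $\cC$ be the set of convex $1$-Lipschitz functions from $X$ to $\R$. For $\varphi\in\cC$ define
\[
\varphi^+(x)=\inf_{Y\in\cof(X)}\ \sup_{y\in B_Y}\varphi(x+y).
\]
The set $\cof(X)$ is directed by reverse inclusion, and the suprema form a decreasing net in $\cC$ bounded below by $\varphi$. Its pointwise limit $\varphi^+$ therefore belongs to $\cC$, and $\varphi^+\ge\varphi$. So we can define an increasing sequence in $\cC$ by
\[
N_0=\|\cdot\|,\qquad N_{k+1}=N_k^+.
\]
One may think of $N_k(x)$ as the value of the game from the introduction, at position $x$ with $k$ rounds left.

\begin{lem}\label{L:3.2}
Let $\varphi\in\cC$ and $x\in X$, and let $(u_\alpha)\subset B_X$ be weakly null along an ultrafilter. Then
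\[
\varphi(x)\le\lim_\alpha\varphi(x+u_\alpha)\le\varphi^+(x).
\]
\end{lem}

\begin{proof}
Continuous convex functions are weakly lower semicontinuous, which gives the first inequality. If $Y\in\cof(X)$, then $X/Y$ is finite dimensional, so $\dist(u_\alpha,B_Y)\le2\dist(u_\alpha,Y)\to0$. Since $\varphi$ is Lipschitz, the second inequality follows.
\end{proof}

Fix an ultrafilter $\cV$ on $\cof(X)$ that contains the sets $\{Y:Y\subset Y_0\}$, $Y_0\in\cof(X)$. Limits over subspaces are always taken along $\cV$. Any family with $u_Y\in B_Y$ for all $Y$ is weakly null along $\cV$, because $x^*(u_Y)=0$ when $Y\subset\ker x^*$.

\begin{prop}\label{P:3.3}
A Banach space $X$ is asymptotic-$c_0$ if and only if $\sup_kN_k(0)<\infty$. If $N_k(0)\le K$ for all $k$, then $X$ is $2K$-asymptotic-$c_0$.
\end{prop}

\begin{proof}
If $\dim X<\infty$, then $\{X\}_k=\emptyset$ and $N_k(0)=0$. So let $\dim X=\infty$.

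Suppose that $N_k(0)\le K$. Let $E\in\{X\}_k$, $a_1,\dots,a_k\in[-1,1]$ and $\vp>0$. We run through \eqref{E:def}, writing $s_i=\sum_{l\le i}a_lx_l$. By the definition of $N_{k-i+1}(s_{i-1})$ we can choose $X_i$ so that the response $x_i$ necessarily satisfies $N_{k-i}(s_i)\le N_{k-i+1}(s_{i-1})+\vp$. Then $\|s_k\|\le K+k\vp$, and letting $\vp\to0$ gives $\|\sum a_ie_i\|_E\le K$. As the basis is normalized and monotone, we also have $\max|a_i|\le2\|\sum a_ie_i\|_E$. Thus $(e_i)$ is $2K$-equivalent to the basis of $\ell_\infty^k$.

Now suppose that $X$ is $c$-asymptotic-$c_0$, and fix $k$ and $\vp>0$. For $Y_1,\dots,Y_k\in\cof(X)$ choose successively $x_i\in S_{Y_i}$ and $t_i\in[0,1]$, depending only on $Y_1,\dots,Y_i$, so that the sums $s_i=\sum_{l\le i}t_lx_l$ satisfy $N_{k-i}(s_i)\ge N_{k-i+1}(s_{i-1})-\vp$. Then $\|s_k\|\ge N_k(0)-k\vp$. Taking iterated limits in $Y_1,\dots,Y_k$, put
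\[
\tau_i=\Lim t_i,\qquad\Big\|\sum_{i=1}^ka_ie_i\Big\|_E=\Lim\Big\|\sum_{i=1}^ka_ix_i\Big\|.
\]
For this seminorm $(e_i)$ is normalized. It is monotone by weak lower semicontinuity of the norm, because $x_i$ is weakly null in the variable $Y_i$. Hence $\|\cdot\|_E$ is a norm. By equicontinuity the limit defining it is uniform on the compact set $S_E$. So for each $\delta>0$ we have $(x_i)\sim_{1+\delta}(e_i)$ for $\cV$-almost every $Y_1$, \dots, for $\cV$-almost every $Y_k$. Since each member of $\cV$ contains a subspace $Y_i$ of any prescribed $X_i\in\cof(X)$, this shows that $E\in\{X\}_k$. Therefore
\[
N_k(0)-k\vp\le\Lim\|s_k\|=\Big\|\sum_{i=1}^k\tau_ie_i\Big\|_E\le c,
\]
and so $N_k(0)\le c$.
\end{proof}

\section{Proof of Theorems A and B}\label{S:4}

We first apply the concentration inequality to sums of independently chosen vectors. Reflexivity is a special case of the resulting estimate.

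\begin{lem}\label{L:4.1}
Let $X$ have $\HC(C)$ and let $\cU$ be an ultrafilter on a set $I$. For $1\le i\le k$, let $(u^{i}_\alpha)_{\alpha\in I}\subset B_X$ have weak$^*$ limit $z_i\in X^{**}$ along $\cU$. Then
\begin{equation}\label{E:sum}
\Lim\Big\|\sum_{i=1}^k(u^{i}_{\alpha_i}-z_i)\Big\|\le2C.
\end{equation}
Moreover, $X$ is reflexive.
\end{lem}

\begin{proof}
Let $h(\alpha_1,\dots,\alpha_{2k})=\|\sum_{i=1}^k(u^{i}_{\alpha_i}-u^{i}_{\alpha_{k+i}})\|$. Weak$^*$ lower semicontinuity of the norm, used in each of the last $k$ variables, shows that the left side of \eqref{E:sum} is at most $\Lim h$. Suppose that $\Lim h>2C$, and let $(\gamma_n)$ be given by Lemma \ref{L:2.1} for $V=(2C,\infty)$. The map $f(\mb)=\sum_{i=1}^ku^{i}_{\gamma_{m_i}}$ is $2$-Lipschitz on $[\N]^k$, and $\|f(\mb)-f(\nb)\|>2C$ whenever $m_k<n_1$. This contradicts $\HC(C)$ and proves \eqref{E:sum}.

By Goldstine's theorem, any $z\in B_{X^{**}}$ is the weak$^*$ limit of a family in $B_X$ along some ultrafilter. Applying \eqref{E:sum} to $k$ copies of this family gives $k\dist(z,X)\le2C$. As $k$ is arbitrary, $z\in X$.
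\end{proof}

The next lemma is the main step.

\begin{lem}\label{L:4.2}
Let $X$ have $\HC(C)$, let $\varphi_1,\dots,\varphi_r\in\cC$ and let $\vp>0$. Then there is $w\in X$ such that
\[
\|w\|\le2C+\vp\qquad\text{and}\qquad\varphi_j(w)\ge\varphi_j^+(0)-\vp\quad\text{for }j=1,\dots,r.
\]
\end{lem}

\begin{proof}
For each $j$ and each $Y\in\cof(X)$ pick $u^{j}_Y\in B_Y$ with $\varphi_j(u^{j}_Y)\ge\varphi_j^+(0)-\vp/2$, and put
\[
W(Y_1,\dots,Y_r)=u^{1}_{Y_1}+\dots+u^{r}_{Y_r}.
\]
The families $(u^{j}_Y)_Y$ are weakly null, so $\Lim\|W\|\le2C$ by Lemma \ref{L:4.1}.

For $\varphi\in\cC$ let $P_j\varphi(x)=\lim_Y\varphi(x+u^{j}_Y)$. Each $P_j$ maps $\cC$ into $\cC$ and preserves the pointwise order, and $P_j\varphi\ge\varphi$ by Lemma \ref{L:3.2}. Thus deleting factors from $P_1\cdots P_r\varphi$ can only decrease it, and
\[
\Lim\varphi_j(W)=(P_1\cdots P_r\varphi_j)(0)\ge(P_j\varphi_j)(0)\ge\varphi_j^+(0)-\vp/2.
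\]
Let $w$ be the value of $W$ at a point where the functions $\|W\|,\varphi_1(W),\dots,\varphi_r(W)$ are all within $\vp/2$ of their iterated limits.
\end{proof}

\begin{thm}[Theorem \ref{thmB}]\label{T:4.3}
If $X$ has $\HC(C)$, then $X$ is reflexive and $8C^2$-asymptotic-$c_0$. Conversely, every reflexive asymptotic-$c_0$ space has $\HC(C)$ for some $C\ge1$.
\end{thm}

\begin{proof}
Let $X$ have $\HC(C)$. It is reflexive by Lemma \ref{L:4.1}. Fix $k\in\N$ and $\vp>0$. We choose recursively vectors $w_n$ with $\|w_n\|\le2C+\vp$ such that
\begin{equation}\label{E:step}
N_j(s\pm w_n)\ge N_{j+1}(s)-\vp
\end{equation}
for both signs, all $0\le j<2k$, and all $s=\sum_{l<n}\sigma_lw_l$ with $\sigma_l\in\{-1,0,1\}$. To obtain $w_n$, apply Lemma \ref{L:4.2} to the finitely many functions $\varphi(y)=N_j(s\pm y)$. They belong to $\cC$, and $\varphi^+(0)=N_{j+1}(s)$ because the balls $B_Y$ are symmetric.

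Define $f(\mb)=\sum_{i=1}^kw_{m_i}$ on $[\N]^k$, so that $\Lip(f)\le2(2C+\vp)$. If $m_k<n_1$, then $2k$ applications of \eqref{E:step}, each removing the last remaining term, give
\[
\|f(\mb)-f(\nb)\|=N_0(w_{m_1}+\dots+w_{m_k}-w_{n_1}-\dots-w_{n_k})\ge N_{2k}(0)-2k\vp.
\]
For every infinite $\M$ there is such a pair in $[\M]^k$, so $\HC(C)$ yields
\[
N_{2k}(0)-2k\vp\le2C(2C+\vp).
\]
Letting $\vp\to0$ we get $N_k(0)\le N_{2k}(0)\le4C^2$. By Proposition \ref{P:3.3}, $X$ is $8C^2$-asymptotic-$c_0$.

Conversely, let $X$ be reflexive and asymptotic-$c_0$. Then $K=\sup_kN_k(0)$ is finite by Proposition \ref{P:3.3}. By scaling, it suffices to consider $f\colon[\N]^k\to X$ with $\Lip(f)=1$. Such a map is bounded. Taking weak limits along a non-principal ultrafilter on $\N$, define $f_k=f$ and, for $j=k,\dots,1$,
\[
f_{j-1}(\mb)=\text{weak-}\lim_nf_j(\mb\cup\{n\})\qquad(\mb\in[\N]^{j-1}).
\]
Put $z=f_0(\emptyset)$. By weak lower semicontinuity of the norm each $f_j$ is $1$-Lipschitz, and for $\mb\in[\N]^{j-1}$ and $n>\max\mb$,
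\[
\|f_j(\mb\cup\{n\})-f_{j-1}(\mb)\|\le\lim_{l}\|f_j(\mb\cup\{n\})-f_j(\mb\cup\{l\})\|\le1.
\]
The differences on the left are weakly null in $n$, so Lemma \ref{L:3.2} gives
\[
\lim_nN_{k-j}\big(f_j(\mb\cup\{n\})-z\big)\le N_{k-j+1}\big(f_{j-1}(\mb)-z\big).
\]
Using this for $j=k,\dots,1$, we obtain
\[
\lim_{m_1}\cdots\lim_{m_k}\|f(\mb)-z\|\le N_k(0)<K+1.
\]
Apply Lemma \ref{L:2.1} to $\|f(\cdot)-z\|$, extended by $0$ to the tuples that are not strictly increasing; these do not affect the iterated limit. We get an infinite $\M$ with $\|f(\mb)-z\|<K+1$ for all $\mb\in[\M]^k$. Hence $X$ has $\HC(2K+2)$.
\end{proof}

\begin{cor}[Theorem \ref{thmA}]\label{C:4.4}
If a Banach space $X$ coarsely embeds into a reflexive asymptotic-$c_0$ space $Z$, then $X$ is reflexive and asymptotic-$c_0$.
\end{cor}

\begin{proof}
Let $g,\rho,\omega$ be as in Subsection \ref{SS:2.3}. By Theorem \ref{T:4.3}, $Z$ has $\HC(C)$ for some $C$. Choose $D\ge1$ with $\rho(D)>C\omega(1)$, and let $f\colon[\N]^k\to X$ satisfy $\Lip(f)=1$. Since $\dH$ is a graph metric, $\Lip(g\circ f)\le\omega(1)$. So there is an infinite $\M$ such that, for all $\mb,\nb\in[\M]^k$,
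\[
\rho(\|f(\mb)-f(\nb)\|)\le\|g(f(\mb))-g(f(\nb))\|\le C\omega(1)<\rho(D).
\]
It follows that $\diam f([\M]^k)\le D$. Thus $X$ has $\HC(D)$, and Theorem \ref{T:4.3} applies.
\end{proof}

\end{document}
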